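# A short proof of Belavkin's structure and dilation theorem for completely positive flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belavkin showed that a completely positive (CP) quantum stochastic flow on $\mathcal L(H)$ with unbounded generator obeys a stochastic Lindblad equation, and he constructed cocycle and unitary dilations of its minimal solution. We give a self-contained proof that uses no quantum stochastic integration and no Itô formula. Its ingredients are a quotient of a Hermitian form, a uniqueness lemma for a linear evolution equation, and a scalar renewal equation. We also find the exact condition for the normalisation clause of the theorem and correct a reversal of time order in another clause.

## 1. Introduction

The main result of Belavkin's paper [1] is the derivation and dilation of the equation

$$
\begin{aligned}
d\phi_t(B)={}&\phi_t(L^*BL-K^*B-BK)\,dt+\phi_t(L_\bullet^*BL_\bullet-B)\,d\Lambda_\bullet^\bullet\\
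&+\phi_t(L_\bullet^*BL-K_\bullet^*B)\,d\Lambda^+_\bullet+\phi_t(L^*BL_\bullet-BK_\bullet)\,d\Lambda_-^\bullet
\end{aligned}\tag{1}
$$

with unbounded coefficients. Here and below, $B$ also denotes $B\otimes1$. Our Theorem A is the derivation. Our Theorem B is the dilation, which is the final theorem of [1, §5].

**Previous work.** The proof in [1] is a sketch whose main ingredients are deferred to [2]. That route builds the minimal flow from non-adapted multiple quantum stochastic integrals. It uses the quantum Itô formula, solves an auxiliary Langevin equation, and deduces normalisation from the existence of a unitary solution of a Hudson–Parthasarathy equation. I know of no other proof in this generality.

For bounded generators on more general algebras, see [3, 4, 5]. Unbounded generators of semigroups are treated by Davies [6, 7], Holevo [8] and Siemon–Holevo–Werner [9]. Lindsay and Wills [10] construct contractive operator cocycles with unbounded coefficients by semigroup methods.

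**What is new.** The contribution is the proof.

- One quotient map gives $K$, $L$ and the representation of the Itô algebra together.
- One uniqueness lemma gives both the Weyl intertwining and the unitary dilation.
- A scalar renewal equation gives normalisation, without constructing a unitary cocycle.
- The representation of the initial algebra is written down directly, so assumption 1) of [1, §5] is not needed.

Several ingredients are borrowed. Extracting $K$ with rank-one operators is the method of [7, 8] and of Belavkin. The indefinite metric, the jump kernels and the enlargement of $L$ are Belavkin's. Associated semigroups are used as in [10]. The renewal argument is a relative of the finite-rank perturbation lemma in [9], and the last item above is Arveson's commutant lifting [11].

**Two points in the printed dilation theorem need care.** Section 6 gives an example for each.

1. Clause (iii) needs the minimal flow to satisfy (1) at $B=I$. This is part of being a solution, but it does not follow from convergence of the defining series. We prove that it is necessary and sufficient.
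2. Clause (ii) is false for the Langevin flow $\tau$ specified in [1], which composes in the wrong order. We prove the asserted relations for a directly defined $\tau$, on the domain generated by the dilation and with the order they force. We do not claim that it solves the printed Langevin equation.

## 2. Setting and statements

### Spaces

Inner products are linear in the second variable. Let $D\subset H\subset D'$ be a rigged Hilbert space: $D=\bigcap_pD_p$ is a dense Fréchet subspace, and the $D_p$ are Hilbert spaces continuously included in $H$. Let $E$ be the pre-Hilbert Fréchet space of the noise.

Put $\hat D=D\oplus(D\otimes E)$, with the projective tensor product, and write its elements as $\xi=(\xi_0,\xi_\bullet)$. The vectors $\eta\otimes\hat c=(\eta,\eta\otimes c)$ span a dense subspace.

Let $\Gamma_{s,t}(E)$ be the Fock space over $L^2([s,t);E)$, with exponential vectors $e(f)$ and vacuum $\Omega=e(0)$. We omit the index $s$ when $s=0$. Let $\mathfrak D_t$ be the span of the vectors $\eta\otimes e(f)$, with $\eta\in D$ and $f$ a step function on $[0,t)$. Adapted operators act trivially on the noise after time $t$, and we suppress that factor.

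### Itô algebras

Give $\mathbb M(E)=\mathbb C\oplus E\oplus\mathbb C$ the nondegenerate Hermitian form

$$\langle\!\langle(\alpha,c,\beta),(\alpha',c',\beta')\rangle\!\rangle=\bar\alpha\beta'+\langle c,c'\rangle+\bar\beta\alpha' .$$

A *quadruple* is an operator

$$a(\alpha,c,\beta)=(a^-_\bullet c+\beta a^-_+,\ a^\bullet_\bullet c+\beta a^\bullet_+,\ 0)$$

that has an adjoint $a^\star$ for this form. Fix a $\star$-algebra $\mathfrak a$ of continuous quadruples. Write $(1+a)(0,c,1)=(\ell_a(c),m_a(c),1)$. The Weyl operators are

$$W(t,a)e(f)=\exp\Big(\int_0^t\ell_a(f(r))\,dr\Big)\,e(m_a\circ f).\tag{2}$$

For $\xi\in\hat D$ put

$$a^\bullet\xi=(0,\ a^\bullet_\bullet\xi_\bullet+\xi_0\otimes a^\bullet_+)\in\hat D,\qquad a^-\xi=a^-_\bullet\xi_\bullet+a^-_+\xi_0\in D.$$

### Flows and germs

A CP flow consists of CP maps $\phi_t$ from $\mathcal L(H)$ to forms on $\mathfrak D_t$, satisfying $d\phi_t=\phi_t\circ\lambda^\mu_\nu\,d\Lambda^\nu_\mu$ and $\phi_0(B)=B$. The generator $\lambda$ is a Hermitian linear map from $\mathcal L(H)$ to continuous forms on $\hat D$, with normal matrix elements. Its *germ* is

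$$\langle\xi,\gamma(B)\xi'\rangle=\langle\xi,\lambda(B)\xi'\rangle+\langle\xi_\bullet,B\xi'_\bullet\rangle .$$

As in [1, §3], stochastic equations mean differential equations for matrix elements between exponential vectors. At $t=0$, the equation for $\phi$ says

$$\big\langle\eta\otimes e(c1_{[0,t)}),\phi_t(B)\,\eta'\otimes e(c'1_{[0,t)})\big\rangle=\langle\eta,B\eta'\rangle+t\langle\eta\otimes\hat c,\gamma(B)\,\eta'\otimes\hat c'\rangle+o(t).\tag{3}$$

The flow is *subfiltering* if $\phi_t(I)$ decreases in vacuum conditional mean. It is *contractive* if $\phi_t(I)$ decreases.

Call a germ *admissible* if, for all finite families and all $a\in\mathfrak a$,

$$\sum_k\langle u_k,\xi_{k,0}\rangle=0\ \Longrightarrow\ \sum_{k,l}\langle\xi_k,\gamma(|u_k\rangle\langle u_l|)\xi_l\rangle\ge0,\tag{G1}$$

$$\langle\xi,\gamma(B)a^\bullet\xi'\rangle+\langle\xi_0,Ba^-\xi'\rangle=\langle(a^\star)^\bullet\xi,\gamma(B)\xi'\rangle+\langle(a^\star)^-\xi,B\xi_0'\rangle.\tag{G2}$$

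Condition (G1) is a special case of the conditional complete positivity in [1]. Condition (G2) is the relation $[\boldsymbol a,\boldsymbol\lambda(B)]=0$ of [1], written in terms of $\gamma$.

Fix $\zeta\in\hat D$ with $\|\zeta_0\|=1$. Assumption 0) of [1, §5] is:

**(H0)** For every $\xi$, the sequence $\langle\xi,\gamma(|u_n\rangle\langle\zeta_0|)\zeta\rangle$ converges whenever $u_n\in H$ converges in $D'$.

**Theorem A (structure).**

(a) *The germ of a CP flow commuting with all $W(t,a)$ is admissible. Moreover, $\lambda(I)\le0$ on $D\oplus0$ if the flow is subfiltering, and on $\hat D$ if it is contractive.*

(b) *For every admissible germ there are a Hilbert space $\mathcal K$ and continuous maps $\mathbf K=(K,K_\bullet):\hat D\to H$ and $\mathbf L=(L,L_\bullet):\hat D\to H\otimes\mathcal K$ such that $\langle\zeta_0|\mathbf L\zeta=0$ and*

$$\langle\xi,\gamma(B)\xi'\rangle=\langle\mathbf L\xi,B\mathbf L\xi'\rangle-\langle\mathbf K\xi,B\xi_0'\rangle-\langle\xi_0,B\mathbf K\xi'\rangle .\tag{4}$$

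*Thus the flow equation is (1). Under (H0), $\mathbf K$ is continuous into $D$.*

(c) *There is a $\star$-representation $i$ of $\mathfrak a$ by quadruples over a dense subspace $\mathcal K_{\rm alg}\subset\mathcal K$ such that, for $u\in H$ and $\xi\in\hat D$,*

$$i(a)\big(-\langle u,\mathbf K\xi\rangle,\ \langle u|\mathbf L\xi,\ \langle u,\xi_0\rangle\big)=\big(\langle u,a^-\xi-\mathbf Ka^\bullet\xi\rangle,\ \langle u|\mathbf La^\bullet\xi,\ 0\big).\tag{5}$$

Here $\langle u|$ denotes the partial inner product.

### Normalised coefficients

We treat two cases together.

- In the *subfiltering case*, $\delta(\xi,\xi')=-\langle(\xi_0,0),\lambda(I)(\xi'_0,0)\rangle$ is a positive form. Put $E_0=\{0\}$.
- In the *contractive case*, $\delta(\xi,\xi')=-\langle\xi,\lambda(I)\xi'\rangle$ is a positive form. Put $E_0=E$.

Let $R:\hat D\to\mathcal K'$ be the map into the separated completion of $(\hat D,\delta)$. Set

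$$\mathcal K^\circ=\mathcal K\oplus\mathcal K',\qquad \mathbf L^\circ\xi=\mathbf L\xi\oplus(\zeta_0\otimes R\xi).\tag{6}$$

The first term of (4) equals $\langle\mathbf L^\circ\xi,(B\otimes J)\mathbf L^\circ\xi'\rangle$, where $J$ projects onto $\mathcal K$. Taking $B=I$ in (4) gives $L^{\circ*}L^\circ=K+K^\dagger$ as forms. In the contractive case it also gives $L^{\circ*}L^\circ_\bullet=K_\bullet$ and $L_\bullet^{\circ*}L^\circ_\bullet=1$.

### The minimal flow

For $c\in E$ and $d\in\mathcal K$ put

$$K_c\eta=\mathbf K(\eta\otimes\hat c),\qquad L_{d,c}\eta=\langle d|\mathbf L(\eta\otimes\hat c),\qquad G(d,c)=L_{d,c}-K_c .$$

**(H1)** Each $-K_c$ generates a strongly continuous semigroup on $D$.

**(H2)** Each $L_{d,c}$ maps $D$ into $D$.

By the closed graph theorem, $L_{d,c}\eta\in D$ is separately continuous in $d$ and $\eta$. For a step function $f$, let $S^f_{s,t}$ be the propagator of $\dot x=-K_{f(r)}x$. It is a finite product of the semigroups in (H1), and is locally equicontinuous by Banach–Steinhaus.

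Choose an orthonormal basis $(d_k)$ of $\mathcal K$. Then $\Gamma_{s,t}(\mathcal K)=L^2(\Sigma_{s,t})$, where $\Sigma_{s,t}$ consists of the finite sequences

$$\sigma=((s_1,k_1),\dots,(s_n,k_n)),\qquad s<s_1<\dots<s_n<t,$$

with Lebesgue measure on the times and counting measure on the marks. In this model $e(g)(\sigma)=\prod_j\langle d_{k_j},g(s_j)\rangle$. Define

$$v^f_{s,t}(\sigma)=S^f_{s_n,t}\,L_{d_{k_n},f(s_n)}\cdots S^f_{s_1,s_2}\,L_{d_{k_1},f(s_1)}\,S^f_{s,s_1}.\tag{7}$$

**(H3)** For all $f,t,\eta$, we have $\ \sup_{0\le s\le t}\int_{\Sigma_{s,t}}\|v^f_{s,t}(\sigma)\eta\|^2\,d\sigma<\infty$.

Exponential vectors are linearly independent, so

$$\big(V_{s,t}(\eta\otimes e(f))\big)(\sigma)=v^f_{s,t}(\sigma)\eta$$

defines a linear map into $H\otimes\Gamma_{s,t}(\mathcal K)$.

These are the hypotheses of [1], read on exponential vectors. The first two assumptions of [1, §4] provide the semigroup for $K_0$ and its convergent Dyson perturbation by $K_c-K_0$, which is (H1). Hypotheses (H2) and (H3) are assumptions 2) and 3) of [1, §5]. The uniformity in $s$ follows from Banach–Steinhaus, because [1] requires $\phi_t(I)$ to be a continuous form that is weakly continuous in $t$.

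The *minimal flow* is the sum of the iterated Duhamel series [1, §4]. Between $\eta\otimes e(f)$ and $\eta'\otimes e(f')$, its value at $B$ is

$$\sum_{n\ge0}\int_{0<s_1<\dots<s_n<t}\big\langle\eta,\ T_{0,s_1}\Psi_{s_1}T_{s_1,s_2}\cdots\Psi_{s_n}T_{s_n,t}(B)\,\eta'\big\rangle\,ds_1\cdots ds_n,\tag{8}$$

where, in the sense of forms,

$$T_{r,s}(Y)=S^{f*}_{r,s}YS^{f'}_{r,s},\qquad \Psi_s(Y)=\sum_kL_{d_k,f(s)}^*YL_{d_k,f'(s)}.$$

The same series defines its action on forms. From now on, except in the proof of Theorem A(a), $\phi$ is this flow.

We write out equation (1) at $B=I$ for constant inputs $c,c'\in E_0$. With $x=v^c_{0,t}(\sigma)\eta$ and $x'=v^{c'}_{0,t}(\sigma)\eta'$, put

$$p(t)=e^{-t\langle c,c'\rangle}\int\langle x,x'\rangle\,d\sigma,\qquad \rho(t)=e^{-t\langle c,c'\rangle}\int\delta(x\otimes\hat c,x'\otimes\hat c')\,d\sigma .$$

The equation is

$$p(t)+\int_0^t\rho(s)\,ds=\langle\eta,\eta'\rangle\qquad(\eta,\eta'\in D,\ c,c'\in E_0).\tag{9}$$

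### The dilation

Let $W^a_t$ be $W(t,i(a))$ on its maximal domain. That is, $W_t^a$ is the adjoint of $W(t,i(a^\star))$, the latter being defined by (2) on the vectors $u\otimes e(g)$ with $g$ a $\mathcal K_{\rm alg}$-valued step function.

Let $V^\circ$ be built from $\mathbf L^\circ$ as $V$ is from $\mathbf L$. Hypothesis (H2) passes to $\mathbf L^\circ$. As in [1], square integrability is required of whichever coefficients are in use. Let $I_t$ be the decreasing projections onto configurations with no $\mathcal K'$-marks before time $t$. Extend $W^a_t$ by zero on $\ker I_t$.

Let $\mathcal A$ be a $*$-algebra of continuous operators on $D$, with involution $\dagger$ and with $I$ adjoined. Let $\mathcal B\subset\mathcal L(H)$ be a unital $*$-algebra. Neither $\mathcal A$ nor $\mathfrak a$ need be commutative.

**Theorem B (dilation).** *Let $\gamma$ be admissible and assume (H0)–(H3).*

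(i) *$V$ is a cocycle, and for $B\in\mathcal L(H)$ and $a\in\mathfrak a$,*

$$\phi_t(B)=V_t^*BV_t,\qquad V_tW(t,a)=W^a_tV_t .$$

*Likewise $V^\circ$ is a cocycle, $I_tV_t^\circ=V_t$, and $\phi_t(B)=V_t^{\circ*}(B\otimes I_t)V^\circ_t$.*

(ii) *Suppose that $\phi_t(\mathcal B)$ commutes with $\mathcal A$, as the definition of a flow over $\mathcal B$ in [1, §2] requires. Put $\mathcal S_t=\operatorname{span}\mathcal BV_t\mathfrak D_t$. On the invariant domain $\mathcal S_t\oplus\ker I_t$ there is a $*$-representation $\tau_t$ of $\mathcal A$ with $\tau_t(I)=I_t$ and*

$$\tau_t(A)V_t=V_tA,\qquad[\tau_t(A),W^a_t]=0,\qquad[\tau_t(A),B]=0\quad(B\in\mathcal B).$$

*These representations compose in the same order as $V$: for $\chi\in V_s\mathfrak D_t$, we have $\tau_t(A)BV_{s,t}\chi=BV_{s,t}\tau_s(A)\chi$.*

(iii) *If the minimal flow satisfies (9), then $M_t=V_t^{\circ*}V^\circ_t$ is a martingale in the subfiltering case, and $V_t^\circ$ is an isometry in the contractive case. In each case the converse also holds.*

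(iv) *Let $\Theta:H\otimes E\to H\otimes\mathcal K^\circ$ be an isometry, with $\Theta=L^\circ_\bullet$ in the contractive case. Let $U$ be a weakly continuous unitary cocycle on $H\otimes\Gamma(\mathcal K^\circ\oplus E)$ solving*

$$dU_t=\Big(-K\,dt+L^\circ d\Lambda^+_\circ-L^{\circ*}\Theta\,d\Lambda_-^\bullet-L^{\circ*}(1-\Theta\Theta^*)\,d\Lambda_-^\circ+(\Pi-1)\,d\Lambda\Big)U_t,\tag{10}$$

*where $\circ$ refers to $\mathcal K^\circ$, $\bullet$ refers to $E$, $d\Lambda$ is the exchange differential, and*

$$\Pi=\begin{pmatrix}1-\Theta\Theta^*&\Theta\\ \Theta^*&0\end{pmatrix}.$$

*Embed each of the two Fock spaces by placing the vacuum in the other. Then $U_t\psi=V^\circ_t\psi$ for all $\psi\in D\otimes\Omega$ in the subfiltering case, and for all $\psi\in\mathfrak D_t$ in the contractive case. For these $\psi$, with $\tau$ as in (ii),*

$$\langle\psi,AW(t,a)\phi_t(B)\psi\rangle=\langle U_t\psi,\tau_t(A)W^a_tB\,U_t\psi\rangle .\tag{11}$$

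Of equation (10) we use only the derivative at $t=0$ of matrix elements with initial vector in $D$ and test vector in $H$. In (11), the unbounded factors act to the left through their adjoints.

The paper [1] works on a Fréchet completion of $\mathfrak D_t$ on which $A$, $W(t,a)$ and $\phi_t(I)$ are continuous. The identities extend to it by continuity, since $\|V_t\psi\|^2=\langle\psi,\phi_t(I)\psi\rangle$ and $W^a_t$ is closed.

## 3. Proof of Theorem A

**(a)** Take $\xi_k=\eta_k\otimes\hat c_k$. Apply $\phi_t$ to the positive matrix $[\,|u_k\rangle\langle u_l|\,]$ and use (3):

$$0\le\Big|\sum_k\langle u_k,\eta_k\rangle\Big|^2+t\sum_{k,l}\langle\xi_k,\gamma(|u_k\rangle\langle u_l|)\xi_l\rangle+o(t).$$

This gives (G1) on the span of the vectors $\eta\otimes\hat c$. Every $\xi$ is a limit of vectors in that span with the same component $\xi_0$, so (G1) holds in general.

By (2) and (3), condition (G2) is the coefficient of $t$ in

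$$\langle\psi,\phi_t(B)W(t,a)\psi'\rangle=\langle W(t,a^\star)\psi,\phi_t(B)\psi'\rangle .$$

Finally, for $\psi=\sum_k\eta_k\otimes e(c_k1_{[0,t)})$ and $\xi=\sum_k\xi_k$, equation (3) gives

$$\langle\psi,(\phi_t(I)-I)\psi\rangle=t\langle\xi,\lambda(I)\xi\rangle+o(t).$$

This yields both sign conditions, taking all $c_k=0$ in the subfiltering case.

**(b)** Let $Z$ be the algebraic tensor product of $\hat D$ and the conjugate space $\bar H$. Define a Hermitian form and a linear functional on $Z$ by

$$q(\xi\otimes\bar u,\xi'\otimes\bar u')=\langle\xi,\gamma(|u\rangle\langle u'|)\xi'\rangle,\qquad \operatorname{tr}(\xi\otimes\bar u)=\langle u,\xi_0\rangle .$$

Condition (G1) says that $q\ge0$ on the hyperplane $\ker\operatorname{tr}$. Let $\mathcal K_{\rm alg}$ be this hyperplane modulo its null vectors, and let $\mathcal K$ be the completion.

The vector $z_*=\zeta\otimes\bar\zeta_0$ has $\operatorname{tr}z_*=1$. Let $[z]\in\mathcal K_{\rm alg}$ be the class of $z-(\operatorname{tr}z)z_*$, and put

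$$\kappa(z)=\tfrac12q(z_*,z_*)\operatorname{tr}z-q(z_*,z).$$

Expanding $\langle[z],[z']\rangle$ gives

$$q(z,z')=\langle[z],[z']\rangle-\overline{\kappa(z)}\operatorname{tr}z'-\overline{\operatorname{tr}z}\,\kappa(z').\tag{12}$$

Normal functionals are bounded, so $\langle u,\mathbf K\xi\rangle=\kappa(\xi\otimes\bar u)$ defines $\mathbf K\xi\in H$. The map $\mathbf K$ is continuous by the closed graph theorem. The expression

$$F(B;\xi,\xi')=\langle\xi,\gamma(B)\xi'\rangle+\langle\mathbf K\xi,B\xi'_0\rangle+\langle\xi_0,B\mathbf K\xi'\rangle$$

is normal in $B$. By (12), it equals $\langle[\xi\otimes\bar u],[\xi'\otimes\bar u']\rangle$ at $B=|u\rangle\langle u'|$.

Summing over an orthonormal basis of $H$ shows that $\bar u\mapsto[\xi\otimes\bar u]$ is Hilbert–Schmidt, with squared norm $F(I;\xi,\xi)$. It is therefore given by a vector $\mathbf L\xi\in H\otimes\mathcal K$, continuous in $\xi$, with $\langle u|\mathbf L\xi=[\xi\otimes\bar u]$. Now (4) holds for rank-one $B$, and hence for all $B$ by normality. Also $\langle\zeta_0|\mathbf L\zeta=[z_*]=0$.

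Assume (H0) and put $x=\mathbf K\xi$. By the formula for $\kappa$, the sequence $\langle u_n,x\rangle$ converges whenever $u_n$ converges in $D'$. Let $\iota_p:D_p\to H$ be the inclusion. Then $|\langle u,x\rangle|\le C_p\|\iota_p^*u\|$ for some $C_p$. Otherwise we could choose $u_n$ with $\|\iota_p^*u_n\|\to0$, so that $u_n\to0$ in $D'$, and with $|\langle u_n,x\rangle|\to\infty$.

The Riesz theorem now gives $x\in D_p$ for every $p$. So $\mathbf K$ maps into $D$, continuously by the closed graph theorem.

**(c)** On $\mathbb C\oplus Z$ put

$$\langle\!\langle(\alpha,z),(\alpha',z')\rangle\!\rangle=q(z,z')+\bar\alpha\operatorname{tr}z'+\overline{\operatorname{tr}z}\,\alpha',\qquad a(\alpha,\xi\otimes\bar u)=(\langle u,a^-\xi\rangle,\ a^\bullet\xi\otimes\bar u).$$

This is a representation of $\mathfrak a$, because $(ab)^\bullet=a^\bullet b^\bullet$ and $(ab)^-=a^-b^\bullet$. Condition (G2) says that $a^\star$ acts as the adjoint of $a$. The map

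$$\Phi:\mathbb C\oplus Z\to\mathbb M(\mathcal K_{\rm alg}),\qquad\Phi(\alpha,z)=(\alpha-\kappa(z),\ [z],\ \operatorname{tr}z)$$

is onto, and it preserves the forms by (12). If $\Phi w=0$, then for all $w'$,

$$\langle\!\langle\Phi w',\Phi aw\rangle\!\rangle=\langle\!\langle\Phi a^\star w',\Phi w\rangle\!\rangle=0.$$

Hence $\Phi aw=0$ by nondegeneracy. So $i(a)\Phi=\Phi a$ defines a $\star$-representation. Each $i(a)$ annihilates $(1,0,0)$ and has last component zero, so it is a quadruple. Its defining relation is (5). ∎

Put $b=i(a^\star)$ and $w=(0,(\eta\otimes\hat c)\otimes\bar u)$. Pair the identity $\Phi(1+a)w=(1+i(a))\Phi w$ with $(0,d,1)$, and move $1+i(a)$ across the pairing. This gives

$$G(d,m_a(c))+\ell_a(c)=G(m_b(d),c)+\overline{\ell_b(d)}\qquad(c\in E,\ d\in\mathcal K_{\rm alg}).\tag{13}$$

## 4. A uniqueness lemma

Fix $t$ and step functions $f,g$ with values in $E,\mathcal K$ respectively. Restricting both to $[s,t)$, put

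$$X_s(g,f)\eta=\langle e(g)|V_{s,t}(\eta\otimes e(f))\in H.$$

The seminorm $\eta\mapsto\sup_s\|V_{s,t}(\eta\otimes e(f))\|$ is finite by (H3) and lower semicontinuous by Fatou's lemma. It is therefore continuous on the Fréchet space $D$. Thus the maps $X_s(g,f):D\to H$ are equicontinuous for $s\le t$ and $g$ in an $L^2$-bounded set.

Consider the backward equation, with the integral understood weakly:

$$Y_s\eta=\eta+\int_s^tY_r\,G(g(r),f(r))\,\eta\,dr\qquad(\eta\in D).\tag{14}$$

**Lemma.** *The family $X_s(g,f)$ solves (14). Conversely, suppose that for each $z\in\mathbb C$ the maps $Y^z_s:D\to H$ solve (14) with $\bar zg$ in place of $g$. Suppose that $Y_s^z\eta$ is entire in $z$, and that these maps are equicontinuous for $s\le t$ and $|z|\le1$. Then $Y^1_s=X_s(g,f)$.*

*Proof.* Write $S=S^f$ and $L(r)=L_{g(r),f(r)}$. By (7), the $n$-particle terms of $X_s=\sum_nX_s^{(n)}$ satisfy

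$$X^{(0)}_s=S_{s,t},\qquad X_s^{(n+1)}\eta=\int_s^tX^{(n)}_rL(r)S_{s,r}\eta\,dr .$$

Hence, away from the jumps of $f$ and $g$,

$$-\partial_sX^{(n)}_s\eta=X_s^{(n-1)}L(s)\eta-X_s^{(n)}K_{f(s)}\eta,\qquad X^{(-1)}=0.$$

Integrate and sum over $n$ to obtain (14). Dominated convergence applies because $L(r)\eta$ and $K_{f(r)}\eta$ take finitely many values, and Cauchy–Schwarz gives

$$\sum_n\|X^{(n)}_rx\|\le\|e(g)\|\,\|V_{r,t}(x\otimes e(f))\|.$$

For the converse, let $|z|\le1$. The function $r\mapsto Y^z_rS_{s,r}\eta$ is weakly continuous. By (14) and equicontinuity, it has piecewise derivative $-zY^z_rL(r)S_{s,r}\eta$. Thus

$$Y^z_s\eta=S_{s,t}\eta+z\int_s^tY^z_rL(r)S_{s,r}\eta\,dr .$$

Iterate $N$ times. In the remainder, $Y^z_r$ acts on a bounded subset of $D$, so

$$Y^z_s\eta=\sum_{n<N}z^nX^{(n)}_s\eta+O(|z|^N).$$

The entire function $Y^z_s\eta$ therefore has Taylor coefficients $X_s^{(n)}\eta$. Set $z=1$. ∎

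The converse used only square integrability of the kernels, not its uniformity in $s$. It applies equally to $V^\circ$.

## 5. Proof of Theorem B

### (i) The cocycle dilation

The kernels (7) are covariant under time shifts, and

$$v^f_{r,t}(\sigma)=v^f_{s,t}(\sigma\cap(s,t))\;v^f_{r,s}(\sigma\cap(r,s))\quad\text{for almost all }\sigma.\tag{15}$$

This is the cocycle identity $V_{r,t}=V_{s,t}V_{r,s}$, understood on kernels as in [1]. Writing out (8) gives

$$\int\langle v^f_{0,t}(\sigma)\eta,\ Bv^{f'}_{0,t}(\sigma)\eta'\rangle\,d\sigma,$$

which converges absolutely by (H3). So $\phi_t(B)=V_t^*BV_t$. Deleting the configurations with a $\mathcal K'$-mark from $V_t^\circ$ leaves $V_t$, which proves the assertions about $V^\circ$.

For the intertwining, let $b=i(a^\star)$ and let $g$ take values in $\mathcal K_{\rm alg}$. Put

$$Y^z_s=\exp\Big(\int_s^t\big[\overline{\ell_b(\bar zg(r))}-\ell_a(f(r))\big]dr\Big)\,X_s(m_b\circ(\bar zg),f).$$

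Since $\ell_b$ and $m_b$ are affine, $Y^z_s\eta$ is entire in $z$, and the required equicontinuity holds. By the first part of the Lemma and (13), $Y^z$ solves (14) with coefficient $G(\bar zg,m_a\circ f)$. The second part gives $Y^1_0=X_0(g,m_a\circ f)$. By (2), this says

$$\langle u\otimes W(t,b)e(g),\ V_t\psi\rangle=\langle u\otimes e(g),\ V_tW(t,a)\psi\rangle,\qquad\psi=\eta\otimes e(f).$$

So $V_t\psi$ lies in the domain of $W^a_t$, and $W_t^aV_t\psi=V_tW(t,a)\psi$.

### (ii) The initial algebra

For $y=\sum_kB_kV_t\psi_k\in\mathcal S_t$ define

$$\tau_t(A)y=\sum_kB_kV_tA\psi_k,$$

and put $\tau_t(A)=0$ on $\ker I_t$. If $y'=\sum_lB'_lV_t\psi'_l$, then commutation with $\mathcal A$ gives

$$\Big\langle y',\sum_kB_kV_tA\psi_k\Big\rangle=\sum_{k,l}\langle\psi'_l,\phi_t(B_l'^*B_k)A\psi_k\rangle=\Big\langle\sum_lB'_lV_tA^\dagger\psi'_l,\ y\Big\rangle .$$

If $y=0$, the vector $\sum_kB_kV_tA\psi_k\in\mathcal S_t$ is thus orthogonal to $\mathcal S_t$, and so it vanishes. Hence $\tau_t(A)$ is well defined, and $\tau_t(A^\dagger)$ is its formal adjoint.

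Multiplicativity, $\tau_t(I)=I_t$, $\tau_t(A)V_t=V_tA$ and commutation with $\mathcal B$ follow from the definition. By (i), $W^a_tBV_t\psi=BV_tW(t,a)\psi$. Since $A$ commutes with $W(t,a)$, the operator $\tau_t(A)$ commutes with $W^a_t$. Finally, for $\chi=V_s\psi$, both sides of the composition law equal $BV_tA\psi$ by (15).

### (iii) Normalisation

Fix $c,c'\in E_0$. Define $p^\circ$ like $p$, using the kernels of $V^\circ$. A subscript $*$ means $\eta=\eta'=\zeta_0$.

By (6), a jump with mark $d_k\in\mathcal K'$ sends $x$ to $\langle d_k,R(x\otimes\hat c)\rangle\zeta_0$. Call such a jump a *reset*. Summing over its mark produces the form $\delta$, and the evolution then restarts from $\zeta_0$. Cutting each configuration at its resets therefore gives

$$p^\circ=p+\rho*p^\circ_*,\qquad p_*^\circ=\sum_{n\ge0}\rho_*^{*n}*p_*,\tag{16}$$

with convolution on $[0,\infty)$. When $(\eta,c)=(\eta',c')$, all integrands are nonnegative and Tonelli's theorem applies. The general case follows by Cauchy–Schwarz and Fubini.

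Assume (9). Then $\rho_*$ is locally integrable and $p_*=1-\rho_* * 1$. The series in (16) telescopes:

$$\sum_{n<N}\rho_*^{*n}*p_*=1-\rho_*^{*N}*1 .$$

For fixed $t$ and sufficiently large $\beta$,

$$|(\rho_*^{*N}*1)(t)|\le e^{\beta t}\Big(\int_0^te^{-\beta s}|\rho_*(s)|\,ds\Big)^N\longrightarrow0 .$$

Hence $p^\circ_*=1$, and $p^\circ=p+\rho*1=\langle\eta,\eta'\rangle$. In terms of kernels,

$$\int\langle v^{\circ,c}_{s,t}(\sigma)x,\ v^{\circ,c'}_{s,t}(\sigma)x'\rangle\,d\sigma=e^{(t-s)\langle c,c'\rangle}\langle x,x'\rangle\qquad(x,x'\in D).\tag{17}$$

The kernels preserve $D$, so (15) lets us apply (17) to the last interval on which two step functions are constant.

In the contractive case, repeating this gives

$$\langle V^\circ_t(\eta\otimes e(f)),V_t^\circ(\eta'\otimes e(f'))\rangle=\langle\eta,\eta'\rangle\, e^{\int_0^t\langle f,f'\rangle}.$$

Thus $V^\circ_t$ is an isometry.

In the subfiltering case, take $f,f'$ vanishing on $[s,t)$ and apply (17) once. This gives $\langle\psi,M_t\psi'\rangle=\langle\psi,M_s\psi'\rangle$ for $\psi,\psi'\in\mathfrak D_s$, which is the martingale property.

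Conversely, either conclusion implies $p^\circ=\langle\eta,\eta'\rangle$ for $c,c'\in E_0$. In particular $p^\circ_*=1$, and the first identity in (16) becomes (9).

### (iv) The unitary dilation

For $d\in\mathcal K^\circ$, $h\in E$ and $c\in E_0$, put

$$Q_t\eta=\big\langle e((d\oplus h)1_{[0,t)})\big|\,U_t\big(\eta\otimes e((0\oplus c)1_{[0,t)})\big).$$

The cocycle property makes $Q$ a weakly continuous semigroup of bounded operators on $H$. By (10), its weak derivative at $0$ on $\eta\in D$ is

$$-K\eta-L^{\circ*}\Theta(\eta\otimes c)+\langle d|\big(L^\circ\eta+\Theta(\eta\otimes c)\big)=G^\circ(d,c)\eta .$$

Here the term $-1$ in $\Pi-1$ cancels the derivative of the overlap $e^{t\langle h,c\rangle}$. The displayed equality holds because either $c=0$, or $\Theta=L^\circ_\bullet$ and $L^{\circ*}L^\circ_\bullet=K_\bullet$.

By the semigroup law, $\langle u,Q_t\eta\rangle$ has the continuous right derivative $\langle u,Q_tG^\circ(d,c)\eta\rangle$. It is therefore continuously differentiable.

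Now take step functions $g,h,f$ with values in $\mathcal K^\circ,E,E_0$. Let $U_{s,t}$ be the time shift of $U_{t-s}$, and put

$$Y^z_s\eta=\langle e(\bar zg\oplus h)|\,U_{s,t}(\eta\otimes e(0\oplus f)).$$

This is a product of semigroups $Q$, with the earliest on the right. So it solves (14) with coefficient $G^\circ(\bar zg,f)$. It is entire in $z$, and uniformly bounded for $s\le t$ and $|z|\le1$. The Lemma gives $Y^1_0=X_0^\circ(g,f)$ for every $h$. Since exponential vectors are total,

$$U_t(\eta\otimes e(f))=V_t^\circ(\eta\otimes e(f)).$$

Finally, (i) and (ii) give

$$W_t^{a^\star}\tau_t(A^\dagger)U_t\psi=V_tW(t,a^\star)A^\dagger\psi,\qquad I_tBU_t\psi=BV_t\psi .$$

The first vector lies in the range of $I_t$. Taking the inner product of the two identities proves (11). ∎

**Remark on the domain in (ii).** If $\mathcal A=\mathbb CI$, as for the flow on all of $\mathcal L(H)$, simply take $\tau_t(\alpha I)=\alpha I_t$ everywhere. In general the dilation determines $\tau_t$ only on $\mathcal S_t$, and (11) does not depend on any extension.

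To obtain a densely defined representation, add to $\mathcal K$ a copy of $H$ on which $\mathbf L$ and $i$ vanish. The complement of $\mathcal S_t\otimes\Omega$ in the range of $I_t$ becomes

$$(\mathcal S_t^\perp\otimes\Gamma_t(H))\oplus(\overline{\mathcal S_t}\otimes\Omega^\perp).$$

For $t>0$, both second factors are unitarily equivalent to $H\otimes\ell^2$. Let $A$ act on those factors as $A\otimes1$. This extension has $\tau_t(I)=I_t$, commutes with $\mathcal B$, and leaves all identities on $\mathcal S_t$ unchanged.

## 6. Two examples

**Equation (9) does not follow from (H0)–(H3).** We use the familiar explosive birth process; compare [6, 9]. Let $H=\ell^2(\{1,2,\dots\})$ with basis $(\varepsilon_n)$, let $D$ be the rapidly decreasing sequences, and let $E=0$. Put

$$L\varepsilon_n=n\varepsilon_{n+1},\qquad K\varepsilon_n=\tfrac12n^2\varepsilon_n,\qquad\zeta=\varepsilon_1 .$$

Then $\lambda(I)=0$, so $V^\circ=V$. Hypotheses (H1) and (H2) are clear. Hypothesis (H0) holds because

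$$\langle\xi,\gamma(|u\rangle\langle\varepsilon_1|)\varepsilon_1\rangle=-\langle(K+\tfrac12)\xi,u\rangle .$$

The vectors $V_t\varepsilon_m$ are mutually orthogonal. By (7),

$$\|V_t\varepsilon_m\|^2=\Pr\Big(\sum_{n\ge m}\theta_n>t\Big),$$

where the $\theta_n$ are independent exponential variables of rates $n^2$. So (H3) holds. But Markov's inequality gives $\|V_t\varepsilon_1\|^2\le\pi^2/(6t)<1$ for $t\ge2$. The series (8) converges here, but it does not solve (1) at $B=I$, and $V^\circ$ is not isometric.

**The order of composition in (ii) is forced.** Let $H=D=\mathbb C^3$ and $E=\mathbb C^2$, and let $\mathcal A=\mathcal B$ be the diagonal matrices. Choose noncommuting permutation matrices $u_1,u_2$. Put $\mathbf K=0$ and $\mathbf L\xi=(u_1\xi_1,u_2\xi_2)$, where $\xi_\bullet=(\xi_1,\xi_2)$.

By (7), $V_t$ is multiplication by $u_{k_n}\cdots u_{k_1}$ on $L^2(\Sigma_{0,t};H)$. It is unitary, so $\tau_t(A)V_t=V_tA$ forces $\tau_t$ to be conjugation by $u_{k_n}\cdots u_{k_1}$.

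The Langevin equation in assumption 1) of [1, §5] says instead that $\tau_{t+}(A)=\tau_t(u_kAu_k^*)$ at a jump with mark $k$. Its solution is conjugation by $u_{k_1}\cdots u_{k_n}$. This flow is unital and multiplicative, so that assumption holds. Yet for some diagonal $A$ it differs from $V_tAV_t^*$ on the two-jump configurations with marks $1,2$.
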